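# Heat statistics in the relaxation process of anharmonic elastic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat exchanged by the Edwards-Wilkinson manifold after a temperature quench is known exactly because its modes are independent. We extend this result to anharmonic manifolds, whose modes interact. For a string with any even, uniformly convex bond energy of bounded curvature, we prove that the generating function of heat is asymptotically a static factor times a mode product with renormalized stiffnesses, uniformly in the system size. This gives the exact $\tau^{-1/2}$ correction to the large deviation rate function. The formula holds for all such potentials, throughout the domain of the static factor, if the initial and final inverse temperatures satisfy $\beta'/\beta>\sqrt2-1$. This threshold is optimal, and below it a dynamical phase transition can occur. In higher dimensions we prove the product formula at diffusive times, under an explicit bound on the anharmonicity.

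## I. Introduction

Classical thermodynamics deals with the average heat exchanged with a reservoir. Stochastic thermodynamics assigns a heat to each trajectory, and its distribution obeys the exchange fluctuation theorem [1]. If a system relaxes completely, its initial and final energies become independent, and the generating function of heat reduces to a ratio of partition functions [2]. We call this the static formula. A large system with slow modes approaches it slowly, or may not approach it at all.

For extended systems, the relaxation problem has been solved when the modes decouple. Examples are the Gaussian and large-$N$ fields [3,4] and independent oscillators [5]. Wu, Chen, Pei, Zhang and Quan [6] treated the Edwards-Wilkinson (EW) manifold. They obtained the characteristic function of heat as a product over modes, derived the large deviation function, and left nonlinear models open.

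For anharmonic manifolds, smooth linear observables are known to have Gaussian fluctuations in equilibrium [7–9]. Linearized hydrodynamics is also the usual explanation of long-time tails after a quench [10]. These results do not determine the heat statistics. The energy is dominated by non-Gaussian short waves, and its generating function is controlled by exponentially rare histories.

In this article we prove that the product formula of Ref. [6] survives anharmonicity once it is written in terms of three equilibrium stiffnesses. No expansion in the anharmonicity or in the size of the quench is made. We also find where the formula breaks down. To our knowledge, these are the first such results for a nonlinear manifold.

Section II defines the model. Section III presents the characteristic function, the rate function and the transition. Section IV concludes, and the appendices contain the proofs.

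## II. The model

Heights $h_x$ live on a $d$-dimensional lattice of side $N$ and unit spacing. They follow the Ginzburg-Landau interface dynamics [11]

$$
dh_x=-\frac{\partial H}{\partial h_x}dt+\sqrt{2/\beta}\,dB_x,\qquad H=\sum_{\langle xx'\rangle}V(h_{x'}-h_x), \tag{1}
$$

where the $B_x$ are independent Brownian motions. The potential is even and $C^2$, with

$$
0<\lambda\le V''\le\Lambda<\infty . \tag{2}
$$

The EW model is $V(\eta)=\nu\eta^2/2$.

For $d\ge2$ the heights are periodic and defined up to a constant. For $d=1$ we take the slopes $\eta_x=h_{x+1}-h_x$ to be periodic. The total tilt $\sum_x\eta_x$ is then drawn thermally with the initial state and conserved afterwards. In the EW model it decouples and exchanges no heat.

Let $\mu_b=e^{-bH}/Z_b$ be the equilibrium state at inverse temperature $b$, with average $\langle\cdot\rangle_b$. The manifold starts in $\mu_{\beta'}$ and relaxes at $\beta$. The evolution operator $P_t$ of Eq. (1) is self-adjoint with respect to $\mu_\beta$.

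Let $h_q$ be the components of $h$ in a real orthonormal Fourier basis. Put $\omega_q=4\sum_j\sin^2(q_j/2)$ and $y_q=\sqrt{\omega_q}\,h_q$. The equilibrium stiffness and the effective diffusion coefficient are

$$
\kappa_b(q)=1/\langle y_q^2\rangle_b,\qquad \nu_q=\kappa_\beta(q)/\beta . \tag{3}
$$

In one dimension the slopes are independent under $\mu_b$. We then take the $y_q$ to be the Fourier components of $\eta$, including $q=0$. The stiffness $\kappa_b=1/\langle\eta^2\rangle_b$ does not depend on $q$, and we drop the label $q$.

## III. Heat statistics

### A. Characteristic function

The absorbed heat is $Q=H(\tau)-H(0)$. We study $\chi_\tau(u)=\langle e^{uQ}\rangle$, the characteristic function at imaginary argument, for $-\beta'<u<\beta$. Set

$$
b_1=\beta'+u,\qquad b_2=\beta-u,\qquad f_i=d\mu_{b_i}/d\mu_\beta .
$$

Absorbing the factors $e^{\mp uH}$ into the Boltzmann weights gives the exact identity

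$$
\chi_\tau(u)=\chi_{\rm st}(u)\,R,\qquad \chi_{\rm st}=\frac{Z_{b_1}Z_{b_2}}{Z_\beta Z_{\beta'}},\qquad R=\langle f_1P_\tau f_2\rangle_\beta . \tag{4}
$$

Here $\chi_{\rm st}$ is the static formula, and $R$ carries all the time dependence. If the $y_q$ were independent Ornstein-Uhlenbeck processes with the stiffnesses (3), a Gaussian integral for each mode would turn $R$ into

$$
R_{\rm EW}=\prod_q\left[1-z_q\,e^{-2\nu_q\omega_q\tau}\right]^{-1/2},\qquad
z_q=\left(1-\frac{\kappa_\beta(q)}{\kappa_{b_1}(q)}\right)\left(1-\frac{\kappa_\beta(q)}{\kappa_{b_2}(q)}\right). \tag{5}
$$

The mode $q=0$ is included only for $d=1$. The natural size of $\ln R_{\rm EW}$ is the number of unrelaxed modes,

$$
n=1+N^d\tau^{-d/2}.
$$

Our results use one of two conditions:

$$
(\beta'+u)^2+(\beta-u)^2>\beta^2, \tag{6}
$$

$$
\Lambda/\lambda<1+\beta'/\beta . \tag{7}
$$

Condition (6) does not involve $V$. It always holds near $u=0$, and it holds for all $u$ if $\beta'/\beta>\sqrt2-1$.

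**Theorem 1.** Let $d=1$, and assume (6) or (7). Then $z<1$. If $N$ and $\tau$ tend to infinity at any relative rate, with $N$ a power of two, then

$$
\ln\chi_\tau(u)=\ln\chi_{\rm st}(u)+\ln R_{\rm EW}+o(n), \tag{8}
$$

locally uniformly in $u$.

The restriction on $N$ serves only to cut the string into equal blocks. It does not affect the large-size results below.

**Theorem 2.** Let $d\ge2$, and assume (7). For all $N$ and $\tau>0$,

$$
|\ln\chi_\tau(u)-\ln\chi_{\rm st}(u)|\le Cn, \tag{9}
$$

with $C$ independent of $N$ and $\tau$. If $V''$ is also uniformly continuous, and $N\to\infty$ with $\tau/N^2\to t\in(0,\infty)$, then

$$
\chi_\tau(u)=\chi_{\rm st}(u)\,R_{\rm EW}\,[1+o(1)]. \tag{10}
$$

The proofs are in Appendices B and C. The formula passes three checks.

1. At $u=0$ we have $z_q=0$, so probability is conserved.
2. The map $u\mapsto\beta-\beta'-u$ exchanges $b_1$ and $b_2$. It leaves $\chi_{\rm st}$ and $R_{\rm EW}$ unchanged, as the exchange fluctuation theorem requires.
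3. For harmonic $V$, condition (7) always holds, $\kappa_b=b\nu$, and there is no error term. We recover the mode factors of Ref. [6] in lattice form:

$$
\chi_\tau(u)=\prod_q\left[1-\frac{u(u+\beta'-\beta)}{\beta\beta'}\left(1-e^{-2\nu\omega_q\tau}\right)\right]^{-1/2}.
$$

### B. Large deviation rate function

From here on in this section, $d=1$. The scaled cumulant generating function

$$
\phi(u,\tau)=\lim_{N\to\infty}N^{-1}\ln\chi_\tau(u)
$$

exists for every $\tau>0$ and $-\beta'<u<\beta$ (Appendix B). Write $\phi_{\rm st}=N^{-1}\ln\chi_{\rm st}$, which is independent of $N$.

Equation (8) is uniform in $N$, so we may take the large-size limit first. The sum over $q$ becomes an integral, and under (6) or (7),

$$
\phi(u,\tau)=\phi_{\rm st}(u)+\frac{\mathrm{Li}_{3/2}(z(u))}{\sqrt{32\pi\nu\tau}}+o(\tau^{-1/2}), \tag{11}
$$

where $\mathrm{Li}_{3/2}$ is the polylogarithm. The amplitude depends on $V$ only through the variance of a single slope at three temperatures.

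As in Ref. [6], we take the rate function of the heat per site $e=Q/N$ to be $I(e,\tau)=\sup_u[ue-\phi(u,\tau)]$. Suppose that $e=\phi_{\rm st}'(u_*)$, with (6) or (7) valid at $u_*$. Since $\phi_{\rm st}$ is strictly convex, the maximizer tends to $u_*$. Hence

$$
I(e,\tau)=u_*e-\phi_{\rm st}(u_*)-\frac{\mathrm{Li}_{3/2}(z(u_*))}{\sqrt{32\pi\nu\tau}}+o(\tau^{-1/2}). \tag{12}
$$

### C. Dynamical phase transition

The dimensionless free energy per bond of a slope $s$ is

$$
\sigma_b(s)=\sup_\varphi\left[\varphi s-\ln\langle e^{\varphi\eta}\rangle_b\right]=\tfrac12\kappa_bs^2+o(s^2).
$$

At the symmetric point $u_s=(\beta-\beta')/2$, both $b_i$ equal $\bar\beta=(\beta+\beta')/2$. Symmetry and convexity give $I(0,\tau)=-\phi(u_s,\tau)$.

**Theorem 3.** Let $d=1$. For every quench and every $V$ satisfying (2),

$$
\lim_{\tau\to\infty}\phi(u_s,\tau)=\phi_{\rm st}(u_s)+\max_s\left[\sigma_\beta(s)-2\sigma_{\bar\beta}(s)\right]. \tag{13}
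$$

The proof is in Appendix D. The extra term is positive whenever $\kappa_\beta>2\kappa_{\bar\beta}$. The static formula then fails at leading order, because histories with a macroscopic slope give a larger contribution.

Near $u=0$ the static formula still holds, by Eq. (11). Therefore $\limsup_{\tau\to\infty}\phi(u,\tau)$ is not analytic on $[0,u_s]$. For harmonic $V$ the extra term always vanishes.

To see that the threshold is optimal, take $V(\eta)=\sqrt{\epsilon^2+\eta^2}+\epsilon\eta^2/2$. This satisfies (2), and $\kappa_b\to b^2/2$ as $\epsilon\to0$. There are two consequences for small $\epsilon$.

- If $\beta'/\beta<\sqrt2-1$, then $\kappa_\beta>2\kappa_{\bar\beta}$, and the transition occurs.
- If the inequality (6) is strictly reversed, then $z>1$, and Eq. (5) is no longer defined.

Thus, up to its boundary, (6) is the largest region in which Eq. (8) holds for all potentials.

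## IV. Conclusion

We have shown that the EW heat statistics extends to anharmonic manifolds. In one dimension the formula is uniform in the system size and fixes the leading time dependence of the rate function. Its universal range ends at $\beta'/\beta=\sqrt2-1$, beyond which anharmonicity can produce a dynamical phase transition.

Several questions remain open. We have not controlled derivatives of the error in $u$, so we make no claim about individual cumulants. Condition (2) excludes quartic potentials. For $d\ge2$ and $N\to\infty$ first, we have the bound $O(\tau^{-d/2})$ but not its amplitude. The location and order of the transition are also undetermined.

## Appendix A: Preliminary estimates

The positive constants $C,c$ may depend on $V,d,\beta,\beta'$, and locally uniformly on $u$. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|_p$ for the $L^p(\mu_\beta)$ norm, and $p'=p/(p-1)$. We use four known facts.

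**(F1)** If a density $e^{-U}$ has $c_1\le\nabla^2U\le c_2$ with $c_1>0$, so do its marginals and conditional densities. Moreover, $\mathrm{Var}\,X\le \mathbb E|\nabla X|^2/c_1$ [12].

**(F2)** Take the product of such a measure and Wiener measure, with the Cameron-Martin norm for the noise. A $K$-Lipschitz function $X$ has $\mathrm{Var}\,X\le CK^2$. Gaussian concentration [13] gives

$$
\ln\mathbb E\,e^{\alpha X^2}\le C\alpha(\mathbb EX^2+K^2)\qquad\text{for }0\le\alpha K^2\le c .
$$

**(F3)** Since $H$ is convex, $|\nabla_hP_tG|^2\le(\beta/2t)P_t(G^2)$ [13]. For $G\ge0$ and $k>1$, Wang's Harnack inequality [14] reads

$$
P_tG(h)\le[P_t(G^{k'})(h')]^{1/k'}\exp\left[(k-1)\beta|h-h'|^2/4t\right].
$$

For $d=1$, the two configurations must have the same total tilt.

**(F4)** Let $S(\mathbb Q)$ be the relative entropy of a law $\mathbb Q$ with respect to a reference law. Then $\ln\mathbb E\,e^X=\sup_{\mathbb Q}[\mathbb E_{\mathbb Q}X-S(\mathbb Q)]$. Suppose the reference is a product, and a family of sets of factors covers each factor at most $k$ times. Then the relative entropies of the corresponding marginals sum to at most $kS(\mathbb Q)$ (Shearer's inequality [15]).

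The next lemma is the origin of condition (6).

**Lemma 1.** $0\le b\,\partial_b\sigma_b(s)\le2\sigma_b(s)$.

*Proof.* Take $s\ge0$ and absorb $b$ into $V$. Let $\varphi\ge0$ be the tilt for which $e^{-V+\varphi\eta}$ has mean $s$. Then

$$
b\,\partial_b\sigma_b=\int_0^\varphi\mathrm{Cov}_{\tilde\varphi}(V,\eta)\,d\tilde\varphi,\qquad
\sigma_b=\int_0^\varphi\tilde\varphi\,\mathrm{Var}_{\tilde\varphi}(\eta)\,d\tilde\varphi .
$$

So it suffices to prove $0\le\mathrm{Cov}_\varphi(V,\eta)\le2\varphi\,\mathrm{Var}_\varphi(\eta)$.

Write two independent copies of $\eta$ as $x\pm y$. Their weight is $e^{-U+2\varphi x}$, with $U=V(x+y)+V(x-y)$. Put $W=V(x+y)-V(x-y)$. Then $\mathrm{Cov}_\varphi(V,\eta)=\mathbb E[yW]$. An integration by parts gives $2\varphi\,\mathrm{Var}_\varphi(\eta)=2\mathbb E[y^2\partial_xU]$.

The function $U$ is even in each variable and symmetric under their exchange, so both integrals fold onto $0<y<x$. Write $V'_\pm=V'(x\pm y)$ and $\mathsf s_x=\sinh2\varphi x$. Up to a common positive weight, the two integrands become

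$$
W(y\mathsf s_x+x\mathsf s_y)\qquad\text{and}\qquad 2y^2(V'_++V'_-)\mathsf s_x+2x^2(V'_+-V'_-)\mathsf s_y .
$$

Convexity gives $0\le V'_-\le V'_+$ and $0\le W\le2yV'_+$. Hence the first integrand is nonnegative, and the second exceeds it by at least

$$
2x(x-y)(V'_+-V'_-)\mathsf s_y+2yV'_-(y\mathsf s_x-x\mathsf s_y).
$$

This is nonnegative because $\mathsf s_x/x$ is increasing. ∎

Lemma 1 gives $\sigma_b\ge\min(1,b^2/\beta^2)\,\sigma_\beta$. Also $b\lambda\le\sigma_b''\le b\Lambda$, which gives $\sigma_b\ge(b\lambda/\beta\Lambda)\sigma_\beta$. Either (6) or (7) therefore implies

$$
\sigma_{b_i}\ge\theta_i\sigma_\beta,\qquad 0<\theta_i\le1,\qquad\theta_1+\theta_2>1. \tag{A1}
$$

Letting $s\to0$ yields $\kappa_{b_1}+\kappa_{b_2}>\kappa_\beta$, which is equivalent to $z<1$.

**Lemma 2.** Let $\rho_b$ be the density of $Y=\ell^{-1/2}(\eta_1+\dots+\eta_\ell)$ under $\mu_b$. Uniformly in $\ell$,

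$$
b\lambda\le-(\ln\rho_b)''\le b\Lambda,\qquad c\le\rho_b(y)\,e^{\ell\sigma_b(y/\sqrt\ell)}\le C. \tag{A2}
$$

As $\ell\to\infty$, $\ln\rho_b$ and its derivative converge locally uniformly to those of the centered Gaussian with variance $1/\kappa_b$.

*Proof.* The first bound is (F1). The product in the second bound is the density of $Y$, evaluated at its mean, under the exponential tilt whose mean is $y$. The tilted density obeys the same curvature bounds. Its maximum thus lies between two positive constants, and its mean is within $(b\lambda)^{-1/2}$ of its mode. This proves the second bound. The last claim follows from the central limit theorem, the curvature bounds and the Arzelà-Ascoli theorem. ∎

Put $\psi_i=\rho_{b_i}/\rho_\beta$. By (A2) and evenness,

$$
|\ln\psi_i(y)|\le C(1+y^2),\qquad|(\ln\psi_i)'(y)|\le C|y|. \tag{A3}
$$

By (A1) and (A2), $\rho_{b_i}\le C\rho_\beta^{\theta_i}$. Choosing $1/p_i$ slightly above $1-\theta_i$, we obtain

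$$
\int\psi_i^{p_i}\rho_\beta\,dy\le C,\qquad \frac1{p_1}+\frac1{p_2}<1. \tag{A4}
$$

## Appendix B: Derivation of Eq. (8)

We compare the string with a harmonic one, marked by a superscript G. It has potential $\nu\eta^2/2$, the same $\beta$, and inverse temperatures $\kappa_{b_i}/\nu$ in place of $b_i$. It satisfies (A1), and $R^{\rm G}=R_{\rm EW}$ exactly. The estimates below apply to both strings.

Fix a small $\delta>0$. Let $\ell$ be the largest power of two not exceeding $\min(N,\delta\sqrt\tau)$. Cut the ring into $m=N/\ell\le2n/\delta$ blocks, with normalized slope sums $Y_j$. Block variables of this kind are used in the two-scale method of Ref. [16]. Define

$$
\bar f_i=\prod_j\psi_i(Y_j),\qquad\bar R=\langle\bar f_1P_\tau\bar f_2\rangle_\beta .
$$

By (A4), $\|\bar f_i\|_{p_i}\le C^m$. By Jensen's inequality and (A3), $\ln\bar R\ge-Cm$.

### 1. Elimination of short waves

We prove, with $C$ independent of $\delta$, that

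$$
|\ln R-\ln\bar R|\le C\sqrt\delta\,n. \tag{B1}
$$

Let $F_i=P_{\tau/2}f_i$ and $\bar F_i=P_{\tau/2}\bar f_i$. These are the densities at time $\tau/2$ of the processes started from $\mu_{b_i}$ and $\bar f_i\mu_\beta$. Moreover, $R=\langle F_1F_2\rangle_\beta$ and $\bar R=\langle\bar F_1\bar F_2\rangle_\beta$.

The two initial laws give the same distribution to the $Y_j$. Couple them so that all $Y_j$ agree and the slopes are otherwise conditionally independent. The height difference $w$ can then be taken to vanish at the block ends.

Given the $Y_j$, each $w_x$ has mean zero by exchangeability, and variance at most $C\ell$ by (F1). The norm $|w|$ is $C\ell$-Lipschitz in the slopes. Thus (F2) gives

$$
\mathcal E_k:=\mathbb E\exp\left[k(k-1)\beta|w|^2/2\tau\right]\le e^{Ck^2\delta n},\qquad1<k\le c/\delta .
$$

Averaging the Harnack inequality over the coupling and applying Hölder's inequality gives

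$$
\langle GF_i\rangle_\beta\le\langle G^{k'}\bar F_i\rangle_\beta^{1/k'}\,\mathcal E_k^{1/k}. \tag{B2}
$$

The same holds with $F_i$ and $\bar F_i$ exchanged. Put $r_i=\bar F_i/F_i$. Optimizing over $G$ in both inequalities yields

$$
\langle F_ir_i^k\rangle_\beta\le e^{Ck^2\delta n},\qquad1\le|k|\le c/\delta. \tag{B3}
$$

Next use (B2) with one large fixed $k$ and one small fixed $\delta$. Since $\langle G^{k'}\bar F_i\rangle_\beta\le\|G\|_{k'p_i'}^{k'}\|\bar f_i\|_{p_i}$, duality gives

$$
\|F_i\|_{\tilde p_i}\le e^{Cn},\qquad\tilde p_i'=k'p_i'. \tag{B4}
$$

For $k$ large, $1/\tilde p_1+1/\tilde p_2=1/(1+\gamma)$ with $\gamma>0$. The bound (B4) no longer refers to the blocks.

Consider the convex function $\Gamma(k)=\ln\langle F_1F_2(r_1r_2)^k\rangle_\beta$, for which $\Gamma(0)=\ln R$ and $\Gamma(1)=\ln\bar R$. With $J=2+1/\gamma$, Hölder's inequality gives

$$
e^{\Gamma(k)}\le\langle(F_1F_2)^{1+\gamma}\rangle_\beta^{1-2/J}\prod_i\langle F_ir_i^{Jk}\rangle_\beta^{1/J}.
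$$

Hence $\Gamma(k)\le C(1+k^2\delta)n$ for $1\le|k|\le c/\delta$. At one fixed $\delta$, convexity gives $\Gamma(0)\ge2\Gamma(1)-\Gamma(2)\ge-Cn$. Together with (B4), this proves

$$
|\ln R|\le Cn. \tag{B5}
$$

Finally, for any small $\delta$, convexity bounds $|\Gamma(1)-\Gamma(0)|$ by $\sqrt\delta\,[\max_\pm\Gamma(\pm\delta^{-1/2})-\Gamma(0)]$. This proves (B1).

### 2. A fixed number of blocks

Fix $m$, and let $\ell\to\infty$ with $\tau/\ell^2$ converging to a positive finite limit. We prove that

$$
\ln\bar R-\ln\bar R^{\rm G}\to0. \tag{B6}
$$

For $m=1$ no condition on $\tau$ is needed, because $Y_1$ is conserved.

The argument is a version of the equilibrium Boltzmann-Gibbs principle [7,17]. In the stationary process, a mode with $Nq$ fixed obeys

$$
dy_q=-\omega_q(\nu y_q+g_q)\,dt+\sqrt{2\omega_q/\beta}\,dB_q ,
$$

where $g_q$ is the Fourier component of $V'(\eta_x)-\nu\eta_x$. In particular, $\|g_q\|_2\le C$.

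Let $\Pi$ be the conditional average given the normalized sums $Y'$ over sub-blocks of length $\ell'$, where $1\ll\ell'\ll N$. Differentiating the sub-block density $\rho_\beta$ gives

$$
\Pi[V'(\eta_x)-\nu\eta_x]=-\frac{(\ln\rho_\beta)'(Y')+\kappa_\beta Y'}{\beta\sqrt{\ell'}} .
$$

The numerators are independent and centered. They tend to zero in $L^2$ by Lemma 2, so $\|\Pi g_q\|_2\to0$.

By (F1) within the sub-blocks, and then (F3),

$$
\|(1-\Pi)P_tG\|_2^2\le C\ell'^2\langle|\nabla_hP_tG|^2\rangle_\beta\le C\ell'^2\|G\|_2^2/t .
$$

Taking the adjoint shows that $\|P_{\epsilon N^2}g_q\|_2\to0$ for every $\epsilon>0$. The contribution of $g_q$ to $y_q(\tau)$ has mean square at most

$$
C\omega_q^2\tau\int_0^\tau\|P_{t/2}g_q\|_2^2\,dt\to0 .
$$

The initial modes obey the ordinary central limit theorem. So any finite set of modes has the same limiting law at times $0$ and $\tau$ as in the harmonic string. The slopes are independent at each fixed time, so finitely many modes approximate each $Y_j$ in $L^2$, uniformly in $N$. The joint limit law of the $Y_j(0)$ and $Y_j(\tau)$ is therefore also the same.

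By Lemma 2, $\psi_i\to\psi_i^{\rm G}$ locally uniformly. By (A4) and Hölder's inequality, the product of $\bar f_1$ at time $0$ and $\bar f_2$ at time $\tau$ has a bounded moment of order greater than one. It is thus uniformly integrable, and (B6) follows.

### 3. Many blocks

Write $\bar R_m$ for a ring of $m$ blocks at given $\ell$ and $\tau$. We prove that

$$
\left|\frac{\ln\bar R_m}{m}-\frac{\ln\bar R_{m'}}{m'}\right|\le\frac{C}{\sqrt M},\qquad M=\min(m,m'). \tag{B7}
$$

In this step, constants may also depend on an upper bound for $\tau/\ell^2$. Since $|\ln\bar R_m|\le Cm$, we may assume that $M$ is large.

Call the initial slopes and Brownian motions of a block its *input*. In the stationary process the inputs are independent and identically distributed. This is our reference law. By (F4),

$$
\ln\bar R_m=\sup_{\mathbb Q}\Big[\mathbb E_{\mathbb Q}\sum_j\Phi_j-S(\mathbb Q)\Big],\qquad
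\Phi_j=\ln\psi_1(Y_j(0))+\ln\psi_2(Y_j(\tau)). \tag{B8}
$$

**Displacements.** Put $v(t)=h(t)-h(0)$ and $A=e^{\ell^2\Delta}$, where $\Delta$ is the lattice Laplacian. Then

$$
v(t)=(1-A)v(t)+\int_0^tA\nabla\!\cdot V'(\eta(t'))\,dt'+\sqrt{2/\beta}\,AB(t).
$$

The first term is a Fourier multiplier applied to $\eta(t)-\eta(0)$. So $v(t)$ is a sum of four vectors, or time averages of vectors, of the form $K\xi$. Here $\xi$ is one of $\eta(t')$, $V'(\eta(t'))$ and $B(t)/\sqrt t$, and the multiplier $K$ has size at most $C\min(\ell,1/|q|)$.

Each $|K\xi|$ is $C\ell$-Lipschitz and has mean square at most $Cm\ell^2$. By (F2) and Jensen's inequality, $\mathcal W=\ell^{-4}\int_0^\tau|v|^2dt$ satisfies $\ln\mathbb E\,e^{c\mathcal W}\le Cm$. The same bound holds for $\sum_jY_j(t)^2$. Thus (F4) gives, for every $\mathbb Q$,

$$
\mathbb E_{\mathbb Q}\Big[\mathcal W+\sum_jY_j(0)^2+\sum_jY_j(\tau)^2\Big]\le C[m+S(\mathbb Q)]. \tag{B9}
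$$

**Locality.** Close the window of blocks $j-D,\dots,j+D$ into a separate ring with the same inputs. Let $Y_j^D$ and $\Phi_j^D$ be the corresponding quantities on that ring.

Inside the window, the difference $w$ between the two height fields vanishes initially and solves

$$
\partial_tw=\nabla\!\cdot(a\nabla w),\qquad\lambda\le a\le\Lambda .
$$

For the absolute value on each bond, this implies $\partial_t|\nabla w|\le\Delta(a|\nabla w|)$. Test this inequality with a nonnegative cutoff that equals one on block $j$, is supported well inside the central half of the window, and has Laplacian $O((D\ell)^{-2})$. We get

$$
\sqrt\ell\,|Y_j(\tau)-Y_j^D(\tau)|\le\frac{C}{(D\ell)^2}\int_0^\tau\sum_{\rm half}|\nabla w|\,dt .
$$

Now test the equation for $w$ with $\zeta^2w$. Here $\zeta$ equals one on the central half, vanishes at the ends of the window, and has gradient $O((D\ell)^{-1})$. The identity

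$$
\nabla w\,\nabla(\zeta^2w)=[\nabla(\zeta w)]^2-w_xw_{x+1}(\nabla\zeta)^2
$$

gives $\int\sum_{\rm half}|\nabla w|^2dt\le C(D\ell)^{-2}\int\sum_{\rm window}w^2dt$. By the Cauchy-Schwarz inequality,

$$
[Y_j(\tau)-Y_j^D(\tau)]^2\le CD^{-5}\ell^{-4}\int_0^\tau\sum_{\rm window}w^2\,dt .
$$

The field $w$ is a difference of two displacements. Apply (B9) to the large ring and to each window ring, and sum the window entropies by Shearer's inequality. The sum over $j$ of the left side then has $\mathbb Q$-average at most $CD^{-4}[m+S(\mathbb Q)]$. With (A3), (B9) and Cauchy-Schwarz,

$$
\sum_j\mathbb E_{\mathbb Q}|\Phi_j-\Phi_j^D|\le CD^{-2}[m+S(\mathbb Q)]. \tag{B10}
$$

**Comparison of rings.** Let $\mathbb Q\propto e^{\sum_j\Phi_j}$ be the maximizer in (B8). It is invariant under rotation by a block. By (A4), $\ln\mathbb E\,e^{(1+\epsilon)\sum_j\Phi_j}\le Cm$ for some $\epsilon>0$. Together with $\ln\bar R_m\ge-Cm$ and (F4), this gives $S(\mathbb Q)\le Cm$. By Shearer's inequality, any $k$ blocks have relative entropy at most $kS(\mathbb Q)/m\le Ck$.

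Cut the ring of $m'$ blocks into at most $2m'/M$ arcs, each containing at most $m$ blocks. Fill the arcs with independent copies of the corresponding marginals of $\mathbb Q$. This trial law has relative entropy at most $(m'/m)S(\mathbb Q)$.

A window lying within one arc has the same law as under $\mathbb Q$. There are at most $4Dm'/M$ other windows. Each has relative entropy at most $CD$, so (A3) and (B9) bound its mean of $|\Phi_j^D|$ by $CD$. Using (B8) and (B10) on both rings,

$$
\frac{\ln\bar R_{m'}}{m'}\ge\frac{\ln\bar R_m}{m}-C\left(\frac1{D^2}+\frac{D^2}{M}\right).
$$

Take $D\approx M^{1/4}$ and exchange $m$ and $m'$ to obtain (B7).

This step also works with $\ell=1$ and any integer $N=m$, in which case $\bar R=R$. There $\rho_{b_i}\le C\rho_\beta^{\theta_i}$ with $\theta_i=\min(1,b_i/\beta)$, so (A4) holds for all $-\beta'<u<\beta$. Hence $\phi(u,\tau)$ exists throughout this interval.

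### 4. Completion

Fix $\delta$ and take any sequence $N,\tau\to\infty$, along which $u$ may also vary in a compact set. Pass to a subsequence on which $u$ converges and $m$ is either constant or tends to infinity. If $m\ge2$, then $\tau/\ell^2\in[\delta^{-2},4\delta^{-2}]$, and we may assume that it converges.

For constant $m$, apply (B6). For $m\to\infty$, compare each string with its ring of $M$ blocks, where $M$ is a fixed power of two. By (B6) and (B7),

$$
|\ln\bar R-\ln\bar R^{\rm G}|\le m\,[C_\delta M^{-1/2}+o(1)].
$$

Since $M$ is arbitrary, the difference is $o(n)$ in both cases. Equation (B1) now gives $\limsup|\ln R-\ln R_{\rm EW}|/n\le C\sqrt\delta$. Letting $\delta\to0$ proves Theorem 1. ∎

## Appendix C: Derivation of Eqs. (9) and (10)

### 1. The uniform bound

Fix $\delta\le1/4$ and put $T=\delta\tau$. Let $\Pi$ project heights onto the $m\le CN^dT^{-d/2}$ modes with $0<\omega_q\le1/T$. Let $\bar f_i$ be the conditional average of $f_i$ given $\Pi h$.

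By (F1), the density of these modes under $\mu_b$ lies between

$$
(b\lambda/2\pi)^{m/2}e^{-b\Lambda|y|^2/2}\qquad\text{and}\qquad(b\Lambda/2\pi)^{m/2}e^{-b\lambda|y|^2/2}.
$$

Hence $\langle\ln\bar f_i\rangle_\beta\ge-Cm$, and $\|\bar f_i\|_{p_i}\le C^m$ whenever $1/p_i>1-b_i\lambda/\beta\Lambda$. Condition (7) allows us to choose $1/p_1+1/p_2<1$.

The displacement $h(t)-h(0)$ is a $C\sqrt t$-Lipschitz function of $(\nabla h(0),B)$. Indeed, under changes $\tilde h$ and $\tilde B$ of the initial state and noise, its change $v$ obeys

$$
\partial_tv=\nabla\!\cdot[a\nabla(v+\tilde h)]+\sqrt{2/\beta}\,\partial_t\tilde B .
$$

Therefore $\partial_t|v|^2\le C|\nabla\tilde h|^2+C|v||\partial_t\tilde B|$, which gives the claim.

Draw $h$ from $\mu_{b_i}$ or $\mu_\beta$. Let $w(t)$ be the difference between the solutions started from $h$ and from $\Pi h$, with the same noise. For $t\le T$ it is $C\sqrt T$-Lipschitz, and it is odd under $(h,B)\mapsto(-h,-B)$. Thus $\mathbb Ew_q(t)^2\le CT$ for every mode.

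Following Schonbek's Fourier splitting [18], we separate the modes with $2\lambda\omega_q\le d/t$:

$$
\partial_t\mathbb E|w|^2\le-2\lambda\sum_q\omega_q\mathbb Ew_q^2\le-\frac dt\,\mathbb E|w|^2+\frac Ct\,TN^dt^{-d/2}.
$$

Multiplying by $t^d$ and integrating gives $\mathbb E|w(T)|^2\le CN^dT^{1-d/2}$. By (F2),

$$
\ln\mathbb E\,e^{c|w(T)|^2/T}\le C_\delta n,
$$

with $c$ independent of $\delta$. By Hölder's inequality, the same holds for $h$ drawn from $\bar f_i\mu_\beta$, with a smaller $c$.

Couple $\mu_{b_i}$ and $\bar f_i\mu_\beta$ so that $\Pi h$ agrees. Evolve both with the same noise until time $T$, and compare each with the solution started from $\Pi h$. Then apply the Harnack inequality over the remaining time $\tau/2-T$.

This gives (B2) and (B3) with the error factors replaced by $e^{C_\delta n}$, for $|k|\le c\delta^{-1/2}$. The derivations of (B4) and (B5) used only finitely many fixed values of $k$, so they apply for small $\delta$. This proves Eq. (9).

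### 2. Diffusive times

Label the modes by $Nq$. Pass to a subsequence on which $\kappa_b(q)$ converges for every fixed label and each $b\in\{\beta,b_1,b_2\}$.

**Equilibrium modes are asymptotically Gaussian.** The infinite-volume statement is due to Refs. [8,9], and we give an argument for the torus. Write a fixed finite combination of the $y_q$ as $\varphi\cdot h$. Then $\max_x|\varphi_x|\le CN^{-1-d/2}$ and $|\varphi\cdot h|\le C|\nabla h|$. Put $L(s)=\ln\langle e^{s\varphi\cdot h}\rangle_b$.

Run the stationary dynamics at inverse temperature $b$, together with a copy subject to the extra force $s\varphi/b$. Their difference $sv^s$ solves

$$
\partial_tv^s=\nabla\!\cdot(a^s\nabla v^s)+\varphi/b,\qquad v^s(0)=0,\qquad a^s=\int_0^1V''(\nabla h+\theta s\nabla v^s)\,d\theta .
$$

The long-time average of $\mathbb E[\varphi\cdot v^s]$ is $L'(s)/s$.

Nash's continuity estimate (Ref. [9], Appendix B) states that bounded solutions of $\partial_tw=\nabla\!\cdot(a\nabla w)$, with $\lambda\le a\le\Lambda$, obey

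$$
|w_x(t)-w_{x'}(t)|\le C\left(|x-x'|/\sqrt t\right)^{\alpha}\,\mathrm{osc}\,w(0)
$$

for some $\alpha\in(0,1]$. On the torus, the oscillation therefore halves in every time interval $CN^2$. Duhamel's formula gives $\max|\nabla v^s|\le CN^{1-\alpha-d/2}\to0$, uniformly in time.

By uniform continuity of $V''$, we have $\max|a^s-a^{s'}|\le\epsilon_N\to0$ for bounded $s,s'$. Energy estimates bound the time averages of $|\nabla v^s|^2$ by $C$, and of $|\nabla(v^s-v^{s'})|^2$ by $C\epsilon_N^2$. Hence $|L'(s)/s-L'(s')/s'|\le C\epsilon_N$. Letting $s'\to0$ gives $L(s)=L''(0)s^2/2+o(1)$, as required.

**The modes relax linearly.** Repeat Step 2 of Appendix B with $g_q=\partial H/\partial y_q-\nu_qy_q$, conditioning now on the modes with $|q|\le K/N$. The conditional average of $\beta\,\partial H/\partial y_q$ is minus the logarithmic derivative of their marginal density. So the Gaussian limit and (F1) imply that the conditional average of $g_q$ tends to zero in $L^2$.

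The conditional Poincaré constant is $C(N/K)^2$. Thus $\limsup\|P_{\epsilon N^2}g_q\|_2\le C/(K\sqrt\epsilon)$ for every large $K$, and the contribution of $g_q$ vanishes in equilibrium.

Now start from $\mu_{b_i}$. By (B4), the density at time $\epsilon N^2$ is bounded in $L^{\tilde p_i}$. The contribution of $g_q$ after that time therefore vanishes in probability. Before that time, the displacement bound shows that $y_q$ changes by $O(\sqrt\epsilon)$ in $L^2$.

Let $\epsilon\to0$. At time $\tau/2$, any finite set of modes converges in law to the independent Ornstein-Uhlenbeck modes underlying Eq. (5). Call their density relative to their stationary law $F_i^{\rm G}$. It inherits the $L^{\tilde p_i}$ bound, and $\langle F_1^{\rm G}F_2^{\rm G}\rangle=\lim R_{\rm EW}$.

**The overlap converges.** Choose $p<\tilde p_1$ with $1/p+1/\tilde p_2\le1$. For a constant $A$, put

$$
G=P_{\tau/4}\min(P_{\tau/4}f_1,A).
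$$

By (B4), $\|F_1-G\|_p\to0$ as $A\to\infty$, uniformly in $N$. By (F3), $|\nabla_hG|\le CA/N$.

Let $G_K$ be the conditional average of $G$ given the modes with $|q|\le K/N$. Then (F1) gives $\|G-G_K\|_2\le CA/K$. The derivative of $G_K$ with respect to $y_q$ is the conditional average of $\partial G/\partial y_q$, minus $\beta$ times the conditional covariance of $G$ and $\partial H/\partial y_q$. By (F1), it is at most $CA$ in absolute value.

For any $\epsilon>0$, we can thus approximate $F_1$ within $\epsilon$ in $L^p$ by a uniformly bounded, uniformly Lipschitz function of finitely many modes. Along a subsequence, this function converges locally uniformly to some $G_\infty$.

Testing against bounded continuous functions of finitely many modes gives $\|F_1^{\rm G}-G_\infty\|_p\le\epsilon$ in the limiting Gaussian space. Also $\langle G_KF_2\rangle_\beta\to\langle G_\infty F_2^{\rm G}\rangle$. Hölder's inequality then yields $\limsup|R-R_{\rm EW}|\le C\epsilon$.

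The subsequence and $\epsilon$ were arbitrary, and $R$ is bounded away from zero by Eq. (9). This proves Eq. (10). ∎

## Appendix D: Derivation of Eq. (13)

At $u=u_s$ we have $f_1=f_2$, so $R=\|P_{\tau/2}f_1\|_2^2$. Conditioning on the conserved total tilt commutes with $P_t$ and decreases the norm. By (A2) with $\ell=N$,

$$
R\ge\int\frac{\rho_{\bar\beta}^2}{\rho_\beta}\,dy\ge c\int\exp\left\{N(\sigma_\beta-2\sigma_{\bar\beta})(y/\sqrt N)\right\}dy .
$$

This gives the lower bound in Eq. (13), for every $\tau$.

For the upper bound, take $p>2$ close enough to 2 that $p\bar\beta>(p-1)\beta$. By (A2) with $\ell=1$, $\sigma_b(s)=bV(s)+O(1)$. Hence

$$
\Sigma_p=\max_s\,[(p-1)\sigma_\beta(s)-p\,\sigma_{\bar\beta}(s)]
$$

is finite, and it tends to $\Sigma_2$ as $p\downarrow2$.

Inequality (B2) does not use (A1). Apply it with $k'=2/p'$ and a sufficiently small fixed $\delta$. Duality gives $\|F_1\|_2\le e^{Cn}\|\bar f_1\|_p^{p'/2}$, where $C$ may depend on $p$. By (A2),

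$$
N^{-1}\ln\|\bar f_1\|_p^p\le\Sigma_p+O(\ell^{-1}\ln\ell).
$$

Let $N\to\infty$ and then $\tau\to\infty$, so that $\ell\to\infty$. This gives

$$
\limsup_{\tau\to\infty}\phi(u_s,\tau)\le\phi_{\rm st}(u_s)+(p'/p)\,\Sigma_p .
$$

Letting $p\downarrow2$ proves Theorem 3. ∎
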